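# A direct proof of Timashev's formula for the component group of a real algebraic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timashev expressed the component group $\pi_0G(\mathbb R)$ of a connected linear algebraic group $G$ as an explicit quotient of a lattice. Borovoi and Gabber gave a shorter proof, which deduces the formula from theorems of Cartan, Matsumoto and Casselman. We prove the formula in three short steps, using none of these theorems and no Galois cohomology. All three theorems then follow as corollaries.

## 1. The theorem and its earlier proofs

Let $G\subseteq \mathrm{GL}_n$ be a connected linear algebraic group defined over $\mathbb R$, not necessarily reductive, and let $\pi_0G(\mathbb R)=G(\mathbb R)/G(\mathbb R)^\circ$. We identify algebraic groups with their complex points. A bar denotes complex conjugation. An element is *real* if it is fixed by conjugation, and a torus is *real* if it is defined over $\mathbb R$.

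For a real torus $T\subseteq G$, we regard the cocharacter lattice $X_*(T)$ as a subgroup of $\mathfrak t=\operatorname{Lie}T$, by the rule $\nu(e^z)=\exp(z\nu)$. The map $\exp\colon\mathfrak t\to T$ is onto, with kernel $2\pi iX_*(T)$. The lattice $X_*(T)$ is stable under conjugation. If a cocharacter $\nu$ is real, then its image is an $\mathbb R$-split torus, and $\nu(-1)=\exp(\pi i\nu)$ is a real element of order dividing $2$. We put
$$c(\nu)=\exp(\pi i\nu)\,G(\mathbb R)^\circ\in\pi_0G(\mathbb R).$$

Fix a maximal $\mathbb R$-split torus $T_s\subseteq G$ and a real maximal torus $T\supseteq T_s$. Let $U$ be the unipotent radical of $G$. Then $T$ maps isomorphically onto a maximal torus of $G/U$. Let $X=X_*(T)$, and let $Q\subseteq X$ be the coroot lattice of $G/U$. Put
$$X_s=\{\nu\in X:\bar\nu=\nu\}=X_*(T_s),\qquad Q_s=Q\cap X_s,\qquad N=\{\mu+\bar\mu:\mu\in X\}.$$

**Theorem** (Timashev [T1, Theorem 6]). *The homomorphism $c\colon X_s\to\pi_0G(\mathbb R)$ is surjective, with kernel $N+Q_s$. Thus*
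$$\pi_0G(\mathbb R)\simeq X_s/(N+Q_s),$$
*and the component corresponding to $\nu\in X_s$ is represented by the element $\exp(\pi i\nu)\in T_s(\mathbb R)$, of order dividing $2$.*

In [T1] the lattices $X_s$, $N$, $Q_s$ are denoted $\mathsf X^\vee_{\rm s}$, $2\widetilde{\mathsf X}^\vee_{\rm s}$, $\mathsf Q^\vee_{\rm s}$.

### Earlier work

The theorem contains three older results.

- **Cartan's theorem** (see [BT2, Corollary 4.7]). If $G$ is semisimple and simply connected, then $G(\mathbb R)$ is connected. This is the case $X=Q$.
- **Matsumoto's theorem** ([M]; see also [BT1, Theorem 14.4]). Every component of $G(\mathbb R)$ meets $T_s(\mathbb R)$. This is the surjectivity of $c$.
- **Casselman's theorem** [C, §5]. For a real torus $T$, one has $\pi_0T(\mathbb R)\simeq X_s/N$. This is the case $G=T$.

Timashev's proof builds on the cohomological description of $\pi_0G(\mathbb R)$ in [BoT]. It uses Cartan's theorem, non-abelian Galois cohomology, the reduction of cocycles to a compatible compact real form, and a $KAK$-type decomposition of that form. The later paper [T2] applies the same method to non-linear groups.

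The simplest earlier proof we know is that of Borovoi and Gabber [BG]. It is a one-page deduction of the reductive case from the three theorems above, each of which is cited without proof.

### What is new

The statement is Timashev's; what is new is the proof. It is comparable in length to the deduction in [BG], but it also proves everything that [BG] imports from Cartan, Matsumoto and Casselman.

| Assertion | Borovoi–Gabber | This paper |
|---|---|---|
| $c$ is onto | Matsumoto's theorem | Jordan decomposition and identity (1) below |
| $N\subseteq\ker c$ | Casselman's theorem | identity (1) |
| $Q_s\subseteq\ker c$ | Cartan's theorem | a rotation in $\mathrm{SL}_2(\mathbb R)$ and induction on length |
| $\ker c\subseteq N+Q_s$ | the isogeny $Z(G)^\circ\times G^{\rm sc}\to G$, and Casselman's theorem for two tori | one loop in $G(\mathbb C)$ |

The proof does not use Cartan involutions, restricted roots, Levi decompositions, or any classification.

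## 2. Textbook facts

Besides the Jordan decomposition and the basic properties of roots and coroots, we use three facts.

**(A)** *Every semisimple element $s\in G(\mathbb R)$ lies in a real torus of $G$.*

Indeed, $s$ lies in some maximal torus of $G$ [B, 11.10], and this is also a maximal torus of $H=Z_G(s)^\circ$. Since $s$ is central in $H$ and the maximal tori of $H$ are conjugate, $s$ lies in all of them. One of them is real, because $H$ is defined over $\mathbb R$ [B, 18.2].

**(B)** *The maximal $\mathbb R$-split tori of $G$ are conjugate under $G(\mathbb R)$* [S, 15.2.6].

**(C)** *Let $G$ be reductive. For $\mu\in X$, let $\gamma_\mu$ be the loop $t\mapsto\exp(2\pi it\mu)$, $0\le t\le1$. Then $\mu\mapsto[\gamma_\mu]$ induces an isomorphism $X/Q\simeq\pi_1(G(\mathbb C),1)$.* See [BD, V.7.1], applied to a maximal compact subgroup of $G(\mathbb C)$.

None of these facts concerns the topology of $G(\mathbb R)$. Facts (A) and (B) hold over every field of characteristic $0$. In (B) we need conjugacy only under $G(\mathbb R)$, not under $G(\mathbb R)^\circ$. Fact (C) does not involve the real structure.

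## 3. Proof of the theorem

Let $x$ lie in the complex Lie algebra of a real torus of $G$. Then $x$ and $\bar x$ commute, and $i(x-\bar x)$ is real. Hence
$$\exp(2\pi ix)=\exp\bigl(\pi i(x+\bar x)\bigr)\exp\bigl(\pi i(x-\bar x)\bigr)\ \in\ \exp\bigl(\pi i(x+\bar x)\bigr)\,G(\mathbb R)^\circ. \tag{1}$$

### Step 1. The map $c\colon X_s\to\pi_0G(\mathbb R)$ is onto

Let $g\in G(\mathbb R)$ have Jordan decomposition $g=su$. Both factors are real, and $u=\exp(\log u)$ lies in $G(\mathbb R)^\circ$. By (A), $s=\exp(2\pi ix)$ for some $x$ in the Lie algebra of a real torus $T'$. Put $\nu=x+\bar x$. Then
$$\exp(2\pi i\nu)=s\,\bar s^{-1}=1,$$
so $\nu$ is a real cocharacter of $T'$. By (1), the component of $g$ is $c(\nu)$.

In particular, every element of $\pi_0G(\mathbb R)$ has square $1$, so this group is abelian. Therefore $c(\nu)$ does not change when $\nu$ is conjugated by an element of $G(\mathbb R)$. The image of $\nu$ is a split torus, so by (B) some such conjugate of $\nu$ lies in $X_*(T_s)=X_s$. This proves surjectivity.

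**From now on we may assume that $G$ is reductive.** The homomorphism $G(\mathbb R)\to(G/U)(\mathbb R)$ has surjective differential and connected kernel $U(\mathbb R)=\exp(\operatorname{Lie}U(\mathbb R))$. So it is injective on $\pi_0$, and passing to $G/U$ does not change $\ker c$. Steps 2 and 3 use only that $T$ is a real maximal torus.

### Step 2. $N+Q_s\subseteq\ker c$

Taking $x=\mu\in X$ in (1) gives
$$c(\mu+\bar\mu)=1\qquad\text{for all }\mu\in X. \tag{2}$$

Conjugation permutes the roots and the coroots compatibly. Suppose that a coroot $\beta=\alpha^\vee$ is real. Then the root spaces $\mathfrak g_{\alpha}$ and $\mathfrak g_{-\alpha}$ are stable under conjugation, so they are spanned by real vectors $e$ and $f$. After multiplying $f$ by a real scalar, we have $[e,f]=\beta$. The $\mathfrak{sl}_2$-triple $(e,\beta,f)$ defines a homomorphism $\mathrm{SL}_2(\mathbb C)\to G$. Apply it to the identity
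$$\exp\begin{pmatrix}\pi i&0\\0&-\pi i\end{pmatrix}=-I=\exp\begin{pmatrix}0&\pi\\-\pi&0\end{pmatrix}.$$
We get $\exp(\pi i\beta)=\exp(\pi(e-f))\in G(\mathbb R)^\circ$. Thus
$$c(\beta)=1\qquad\text{for every real coroot }\beta. \tag{3}$$

The form $(x,y)=\sum_\alpha\alpha(x)\alpha(y)$, summed over all roots, is integral and positive definite on $Q$. It is invariant under the Weyl group and under conjugation. We prove that $c(\nu)=1$ for $\nu\in Q_s$ by induction on $|\nu|^2=(\nu,\nu)$.

Let $\nu\ne0$, and write $\nu=\beta_1+\dots+\beta_m$ as a sum of as few coroots as possible. If two coroots have negative inner product, their sum is a coroot or zero [H, 9.4]. By minimality, $(\beta_1,\beta_j)\ge0$ for all $j$. So $\beta=\beta_1$ satisfies
$$(\nu,\bar\beta)=(\nu,\beta)\ge|\beta|^2 .$$

- If $\bar\beta=\beta$, put $\nu'=\nu-\beta$. Then $|\nu'|^2\le|\nu|^2-|\beta|^2$.
- If $\bar\beta\ne\beta$, put $\nu'=\nu-\beta-\bar\beta$. Then
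$$|\nu'|^2\le|\nu|^2-4|\beta|^2+|\beta+\bar\beta|^2=|\nu|^2-|\beta-\bar\beta|^2 .$$

In both cases $\nu'$ lies in $Q_s$ and is strictly shorter than $\nu$. Also $c(\nu)=c(\nu')$, by (3) in the first case and by (2) in the second. By induction, $c(\nu)=1$.

### Step 3. $\ker c\subseteq N+Q_s$

Let $\nu\in X_s$ with $c(\nu)=1$. Choose a path $p\colon[0,1]\to G(\mathbb R)$ from $1$ to $\exp(\pi i\nu)$. Then
$$\ell(t)=\exp(\pi it\nu)\,p(t)^{-1}$$
is a loop in $G(\mathbb C)$ based at $1$. By (C), it is homotopic to $\gamma_\mu$ for some $\mu\in X$.

Apply the continuous map $g\mapsto g\,\bar g^{-1}$, which fixes $1$, to this homotopy. The map sends $\gamma_\mu$ to $\gamma_{\mu+\bar\mu}$. Since $\nu$ and $p(t)$ are real, it sends $\ell(t)$ to
$$\exp(\pi it\nu)\,p(t)^{-1}\cdot p(t)\exp(\pi it\nu)=\gamma_\nu(t).$$
So $\gamma_\nu$ and $\gamma_{\mu+\bar\mu}$ are homotopic, and (C) gives $\nu-(\mu+\bar\mu)\in Q$. This difference is real, so it lies in $Q_s$. Hence $\nu\in N+Q_s$, and the theorem is proved. ∎

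## 4. Remarks and credits

1. The comparison with [BG] also holds on equal terms. If the theorems of Matsumoto and Cartan are granted, they replace Step 1 and the part of Step 2 after (2). The proof for reductive groups then consists of identity (1) and Step 3.

2. Steps 2 and 3 compute $\ker c$ for every real maximal torus. That the kernel can be computed in this generality was observed in [BG, Proposition 1].

3. Step 3 is the connecting map $\pi_0G(\mathbb R)\to H^1(\mathbb R,\pi_1G(\mathbb C))$ of [BoT] and [T1], written out with loops. The hard part of [T1] is to determine the image of this map. Step 1 makes that unnecessary.

4. Identity (1) is the usual computation for real tori. The elements $\alpha^\vee(-1)$ attached to real roots, and their role in generating component groups, are classical; see [K, §VII.5]. The induction in Step 2 proves the underlying lattice statement directly: $Q_s$ is generated by the real coroots and the sums $\beta+\bar\beta$.
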